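# Long-distance transmission stabilization and switching in unfiltered hybrid waveguide systems: a sharp criterion for suppression of radiative instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that hybrid waveguides with weak nonlinear gain and loss can stabilize and switch any number of colliding soliton sequences without spectral filtering. The proof applies to the full coupled nonlinear Schrödinger equations, with gain-loss of size $\epsilon$, time slots that are large compared with $1/\epsilon$, and a sufficiently large frequency spacing $B$. If two explicit exponents are negative on average, radiation stays $O(\epsilon)$ and the amplitudes follow a Lotka-Volterra (LV) model to within $O(\epsilon^2)$, up to distances of order $B/\epsilon^2$. The distance and the number of switching events can therefore be made arbitrarily large, and the decision level arbitrarily low. We also show that LV stability together with net linear loss is not sufficient, because radiation trapped by the solitons of another sequence can be amplified. At full coupling and unit amplitude, the stability interval for the ratio $\kappa$ of cubic gain to quintic loss is not $4/5<\kappa<8/5$ but $(2218-342\sqrt{17})/845<\kappa<8/5$.

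## I. INTRODUCTION

Broadband optical waveguide systems carry many pulse sequences with different group velocities. The sequences collide repeatedly, and in the presence of nonlinear gain or loss each collision changes the pulse amplitudes. This crosstalk can degrade transmission, but it can also be used to control it.

For soliton sequences, the resulting amplitude dynamics was described by LV models in Refs. [1–3]. Nguyen, Peleg, and Tran [4] then introduced hybrid waveguides, in which spans with linear gain and cubic loss alternate with Ginzburg-Landau (GL) spans, having linear loss, cubic gain, and quintic loss. Their simulations with two coupled nonlinear Schrödinger (NLS) equations reached $z=3000$, eight switching events, and a decision level of 0.35. Extensions to $N$ sequences followed for narrowband GL gain-loss [5]. The most general published result known to us is that of Peleg and Huynh [6], who analyzed the LV model for arrays with broadband GL gain-loss and simulated up to five sequences.

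These studies leave two problems open. First, their analysis neglects radiation, so stability of the fields is known only numerically and over limited distances. Second, radiative stability is inferred from stability of the origin in the LV model, that is, from net linear loss. This rule has not been derived from the propagation equations.

In the current paper we solve both problems in the regime of weak gain-loss, wide time slots, and large frequency spacing. We prove stabilization and repeated switching for a model that includes those of Refs. [4,6]. We also show that the linear loss rule misses an instability, and find its exact threshold.

The proof uses the modulation theory of Weinstein [7], mean-field averaging as in Ref. [8], local smoothing [9], and the RAGE theorem [10]. The closest rigorous work is that of Antonelli and Shakarov [11], who used an energy with a first-order dissipative correction for one linearly damped cnoidal wave. Here the gain is positive in part of each pulse, so damping holds only after averaging. Trapped waves are familiar as shadows in birefringent fibers [12]. Radiative sidebands at the frequencies of other sequences were observed in Refs. [13,14], where they were suppressed by frequency dependent loss.

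Section II presents the models, the two theorems, and the waveguide setups that follow from them. Section III contains the proofs, and Sec. IV our conclusions.

## II. COUPLED-NLS AND LOTKA-VOLTERRA MODELS

Consider $N$ fields $\psi_j(t,z)$ of period $T$ in $t$, with intensities $\rho_j=|\psi_j|^2$. We write $k\sim j$ if two distinct sequences interact. The propagation is described by

$$i\partial_z\psi_j+\partial_t^2\psi_j+(2\rho_j+V_j)\psi_j=i\epsilon G_j\psi_j,\qquad V_j=4\sigma\sum_{k\sim j}\rho_k, \tag{1}$$

$$G_j=\frac{g_j}{2}+b\rho_j-c\rho_j^2+\sum_{k\sim j}\left[W(\rho_k)-6\sigma c\rho_j\rho_k\right],\qquad W(\rho)=\sigma(2b\rho-3c\rho^2), \tag{2}$$

where $0<\sigma\le1$. The case $N=2$, $\sigma=1$ is the model of Ref. [4], and nearest-neighbor interaction gives that of Ref. [6].

The coefficients $g_j,b,c$ are bounded, piecewise constant functions of $s=\epsilon z$. The lengths of the pieces in $s$ have a positive lower bound.

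Integrals in $t$ are over one period. We define the amplitude, the frequency, and a norm by

$$\eta_j=\frac12\int\rho_j\,dt,\qquad \beta_j=\frac{1}{2\eta_j}\,{\rm Im}\int\bar\psi_j\partial_t\psi_j\,dt,\qquad \|X\|_j^2=\|X\|_2^2+\|D_jX\|_2^2,$$

where $D_j=\partial_t-i\beta_j$. With $\phi(x)=\eta\,{\rm sech}(\eta x)$ at $\eta=\eta_j$, the ideal soliton sequence and the radiation level are

$$\Phi_j=\sum_{n\in\mathbb Z}e^{i(\beta_jx_n+\alpha_j)}\phi(x_n),\quad x_n=t-y_j-nT,\qquad r_j=\inf_{y_j,\alpha_j}\|\psi_j-\Phi_j\|_j. \tag{3}$$

The LV model of Refs. [4,6] is

$$\frac{d\eta_j}{ds}=f_j(\eta_j)+\frac{8\sigma}{T}\eta_j\sum_{k\sim j}\eta_k\left[b-c(2\eta_j^2+\eta_k^2)\right],\qquad f_j(\eta)=\eta\left(g_j+\tfrac43b\eta^2-\tfrac{16}{15}c\eta^4\right). \tag{4}$$

Fix reference amplitudes $\bar\eta_j(s)$ that solve $d\bar\eta_j/ds=f_j(\bar\eta_j)$ and stay in a compact subset of $(0,\infty)$. The $g_j$ may contain additional $O(1/T)$ terms, as in Refs. [4,6]. These are omitted when defining $\bar\eta_j$ and the exponents below.

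A weak wave in $\psi_j$ that travels with a soliton of sequence $k\sim j$ sees the operator $H=-\partial_x^2-4\sigma\phi^2$. Put $\omega=(1+16\sigma)^{1/2}$ and $\nu=(\omega-1)/2$. The normalized bound states of this Pöschl-Teller well are

$$e_0\propto{\rm sech}^{\nu}(\eta x),\qquad e_1\propto{\rm sech}^{\nu-1}(\eta x)\tanh(\eta x),$$

where $e_1$ exists only for $\sigma>1/2$. Using $\int{\rm sech}^{2\nu+2}=\frac{2\nu}{2\nu+1}\int{\rm sech}^{2\nu}$, the means of ${\rm sech}^2$ and ${\rm sech}^4$ in these states are

$$P_m=\frac{\omega-1-2m}{\omega},\qquad Q_m=P_m\,\frac{\omega+1-2m}{\omega+2}.$$

The extra gain of a trapped wave is therefore

$$\Gamma_m(\eta)=2\int W(\phi^2)e_m^2\,dx=\sigma\left(4bP_m\eta^2-6cQ_m\eta^4\right). \tag{5}$$

We define the amplitude exponent and the radiation exponent by

$$\lambda_j=\tfrac83b\bar\eta_j^2-\tfrac{64}{15}c\bar\eta_j^4,\qquad \Lambda_j=g_j+\max\left\{0,\ \frac{2f_j(\bar\eta_j)}{\bar\eta_j},\ \max_{k\sim j,\,m}\Gamma_m(\bar\eta_k)\right\}. \tag{6}$$

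We call them negative on average if there are $C_1,\gamma>0$ such that, for all $j$ and $s_1\le s_2$,

$$\max\left\{\int_{s_1}^{s_2}\lambda_j\,ds,\ \int_{s_1}^{s_2}\Lambda_j\,ds\right\}\le C_1-\gamma(s_2-s_1). \tag{7}$$

Both theorems concern the regime

$$\epsilon\le\epsilon_0,\qquad T\ge C_0/\epsilon,\qquad B\equiv\min_{j\ne k}|\beta_j(0)-\beta_k(0)|\ge\epsilon^{-16}. \tag{8}$$

We have not tried to optimize the last exponent.

**Theorem 1.** *Assume (7). There are positive constants $\epsilon_0,C_0,C,c_0$, independent of $\epsilon,T,B$, with the following property. In the regime (8), every solution of Eq. (1) with $r_j(0)\le\epsilon$ and $|\eta_j(0)-\bar\eta_j(0)|\le\epsilon$ for all $j$ satisfies*

$$r_j\le C\epsilon,\qquad|\eta_j-\bar\eta_j|\le C\epsilon,\qquad|\eta_j-\eta_j^{LV}|\le C\epsilon^2\qquad\text{for }0\le z\le c_0B/\epsilon^2.$$

*Here $\eta^{LV}$ solves Eq. (4) with initial values $\eta_j(0)$.*

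**Theorem 2.** *Let the coefficients be constant, with all $\bar\eta_l=1$. Suppose that $g_j+\Gamma_m(1)>0$ for some bound state and some sequence $j$ that interacts with another. For every $K$ there are $\epsilon_0,C_0,S$ such that, for all $\epsilon,T$ as in (8) and for arbitrarily large $B$, some solution with $r_l(0)\le\epsilon$ and $|\eta_l(0)-1|\le\epsilon$ reaches $\max_l(r_l+|\eta_l-1|)>K\epsilon$ at a distance $z\le S/\epsilon$.*

We first apply the theorems to transmission stabilization in a GL span. Take $\sigma=1$, $c=1$, $b=\kappa$, and $\bar\eta_j=1$, so that $g_j=g=16/15-4\kappa/3$. Then

$$P_0\simeq0.75746,\quad Q_0\simeq0.63376,\quad P_1\simeq0.27239,\quad Q_1\simeq0.13893,$$

$$\lambda_j=\tfrac83\left(\kappa-\tfrac85\right),\qquad g+\Gamma_0\simeq1.6965\kappa-2.7359,\qquad g+\Gamma_1\simeq0.2331-0.2438\kappa.$$

Thus (7) holds exactly when

$$\kappa_*<\kappa<\frac85,\qquad\kappa_*=\frac{16/15-6Q_1}{4/3-4P_1}=\frac{2218-342\sqrt{17}}{845}\simeq0.9561. \tag{9}$$

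Both bounds are sharp. For $\kappa>8/5$ the LV steady state is unstable, and for $\kappa<\kappa_*$ Theorem 2 applies.

The condition used in Ref. [4] is $(4T+90)/(5T+30)<\kappa<(8T-15)/(5T-15)$, which tends to $4/5<\kappa<8/5$ for large $T$. It therefore admits the radiatively unstable interval $4/5<\kappa<\kappa_*$. Theorem 2 also applies to a uniform waveguide with linear gain and cubic loss ($b=-1$, $c=0$, $\sigma=1$), where $g+\Gamma_1=4/3-4P_1>0$.

We now turn to dynamic switching, for any $N$ and $\sigma$. Fix a level $0<\theta_0<1$ and input amplitudes in $[\theta_0,1/\theta_0]$. Choose the spans as follows, with lengths measured in $s$.

1. Odd-numbered spans have bounded lengths, $b=-1$, $c=0$, and $g_j=4\theta_j^2/3$. The piecewise constant targets $\theta_j(s)\in[\theta_0,1]$ are arbitrary, except that $\theta_j=1$ along a final stretch of length $\frac38\ln(100/\theta_0^2)$.
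2. Even-numbered spans have $b=3/2$, $c=1$, and $g_j=-14/15$. Each is at least 34 times as long as the preceding span.

In odd-numbered spans, $d(\bar\eta_j^{-2})/ds=\frac83(1-\theta_j^2\bar\eta_j^{-2})$. The amplitudes stay in $[\theta_0,1/\theta_0]$ and exit with $|\bar\eta_j^{-2}-1|\le0.01$. Since $\Gamma_m<0$ there, we have $\Lambda_j\le4$ and $\lambda_j\le-8\theta_0^2/3$.

In even-numbered spans, $f_j/\eta=\frac{16}{15}(1-\eta^2)(\eta^2-\frac78)$. Hence $\bar\eta_j^2$ stays in $[0.99,1.011]$ and $\lambda_j<-0.2$. Moreover,

$$\Gamma_m=6\eta^2\left[\sigma(P_m-Q_m)+\sigma Q_m(1-\eta^2)\right].$$

Both $\sigma(P_m-Q_m)$ and $\sigma Q_m$ increase with $\sigma$. Inserting their values at $\sigma=1$, and dropping the last term when $\eta>1$, gives $\Gamma_m\le0.81$. So $\Lambda_j<-0.12$ in these spans.

Since $34\times0.12>4$, condition (7) holds and Theorem 1 applies. In each sufficiently long odd-numbered span, any subset of sequences can be switched below any decision level $\eta_{th}\in(\theta_0,1)$ and back on, using only the linear gain. The number of switching events can be of order $B/\epsilon$, and the bound on radiation does not depend on this number.

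## III. ANALYSIS OF THE HYBRID COUPLED-NLS MODEL

We first separate solitons from radiation and average over the collisions. We then determine how much radiation stays near the solitons, and use this in an energy estimate.

Equation (1) is locally well posed in the algebra $H^1$, and solutions continue while this norm is bounded. The identities below follow for $H^1$ solutions by smooth approximation. We omit the index $j$ when possible. A prime denotes $d/dz$, and $(\cdot,\cdot)$ is the $L^2(\mathbb R)$ product. Errors from the overlap of tails within a sequence are exponentially small in $T$, hence smaller than any power of $\epsilon$, and are not displayed.

### A. Separation of solitons and radiation

Write

$$u(x)=e^{-i(\beta x+\alpha)}\psi(x+y)=\phi+v,\qquad v=p+iq,\qquad\zeta=\psi-\Phi.$$

Since $(\phi_x,x\phi)=-\eta$ and $(\phi,\partial_\eta\phi)=1$, the implicit function theorem gives $y,\alpha$ such that $\|\zeta_j\|_j$ is comparable to $r_j$ and

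$$(p,x\phi)=(q,\partial_\eta\phi)=0,\qquad 2(p,\phi)=-\|\zeta\|_2^2,\qquad(q,\phi_x)=O(\|\zeta_j\|_j^2). \tag{10}$$

The last two relations follow from the definitions of $\eta$ and $\beta$.

Let $\|\zeta\|=\max_j\|\zeta_j\|_j$. We fix $K\ge1$ and work on an interval $[0,z_*]$ on which

$$\|\zeta\|\le K\epsilon,\qquad|\eta_j-\bar\eta_j|\le\epsilon^{1/2},\qquad|\beta_j-\beta_k|\ge B/2\quad(j\ne k). \tag{11}$$

Constants are independent of $K$ unless we write $O_K$. The symbol $o(\cdot)$ refers to the limit $\epsilon\to0$, $\epsilon T\to\infty$ with $B\ge\epsilon^{-16}$. In this limit $K$ and the length $Z$ introduced below are fixed, and the estimates are uniform in the solution and in $z$.

Choose $a>0$ smaller than half the decay rates of $\phi$ and $e_m$ over the amplitude range. Define

$$\|v\|_{\rm loc}^2=\int e^{-a|x|}(|v|^2+|v_x|^2)\,dx,\qquad w_j=\sum_ne^{-a|t-y_j-nT|},$$

$$\chi=\sum_{j\ne k}\big\|(w_j+|\zeta_j|)(w_k+|\zeta_k|)\big\|_\infty.$$

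The bounded function $\chi(z)$ measures the overlap of different sequences. With $J={\rm Im}(\bar\psi D\psi)$, Eq. (1) gives

$$\eta'=\epsilon\int G\rho\,dt,\qquad2\eta\beta'=\int(V_t\rho+2\epsilon GJ)\,dt, \tag{12}$$

$$u_z=i(u_{xx}+2|u|^2u-\eta^2u)+(iV+\epsilon G)u+\mu_1u_x-i(\mu_2+\beta'x)u, \tag{13}$$

where $\mu_1=y'-2\beta$ and $\mu_2=\alpha'-\beta y'+\beta^2-\eta^2$.

The unperturbed linearization is $p_z=L_-q$, $q_z=-L_+p$, with

$$L_+=-\partial_x^2+\eta^2-6\phi^2,\qquad L_-=-\partial_x^2+\eta^2-2\phi^2.$$

We differentiate the first two relations in (10) and use $L_-(x\phi)=-2\phi_x$ and $L_+\partial_\eta\phi=-2\eta\phi$. The terms containing $L_\pm$ are then quadratic, by the last two relations in (10). Together with (12), this yields

$$|\eta'|\le C\epsilon,\qquad|\mu_1|+|\mu_2|+|\beta'|\le C(\|\zeta\|^2+\epsilon\|\zeta\|+\chi). \tag{14}$$

We use two known facts. Let $\mathcal H\subset H^1(\mathbb R)$ be the subspace on which all four scalar products in (10) vanish.

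- The form $\mathcal Q(v)=(L_+p,p)+(L_-q,q)$ is equivalent to $\|v\|_{H^1}^2$ on $\mathcal H$. The linearized flow preserves $\mathcal H$ and $\mathcal Q$ [7].
- The linearization has no nonzero eigenvalues, and its kernel is spanned by $\phi_x$ and $i\phi$ [15]. It therefore has no eigenvectors in the complexification of $\mathcal H$.

### B. Averaging over collisions

A *regular density* of sequence $j$ is a phase-invariant polynomial, without constant term, in $\psi_j,\Phi_j,D_j\Phi_j$, their conjugates, and periodized localized profiles centered at $y_j$, such as $w_j$. It is bounded in $L^1\cap H^1$. A *rough density* is the real or imaginary part of $\bar\psi_jD_j\psi_j$ or $\bar\psi_jD_j\zeta_j$. It is bounded in $L^1\cap L^2$.

**Lemma 1.** *Let $X$ be a regular density of sequence $j$, and $Y$ a regular or rough density of sequence $k\ne j$. On any $z$ interval of length at most 1,*

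$$\int dz\left[\int XY\,dt-\frac1T\int X\,dt\int Y\,dt\right]=O(B^{-1/5})=o(\epsilon^3).$$

*Proof.* View each field in the Galilean frame given by its frequency at the start of the interval. There it is bounded in $H^1$, with $z$ derivative bounded in $H^{-1}$. By interpolation it is Hölder-$\frac12$ in $z$ with values in $L^2$, and its $t$ derivative is Hölder-$\frac12$ with values in $H^{-1}$. The soliton profiles are Lipschitz in $z$ by (14). Hence the Fourier integrals of $X$ and $Y$ at frequency $\xi\in2\pi\mathbb Z/T$, in their own frames, are bounded and have Hölder constants at most $C(1+|\xi|)$.

Apply Parseval's identity. The term $\xi=0$ is the subtracted product. The terms with $|\xi|>\Xi$ total $O(1/\Xi)$, because $X$ is bounded in $H^1$. Each remaining term carries a phase $e^{-2i\xi(\beta_j-\beta_k)z}$, so its $z$ integral is $O(T^{-1}\Xi|\xi B|^{-1/2})$. These terms total $O(\Xi^{3/2}B^{-1/2})$. Take $\Xi=B^{1/5}$. ∎

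On intervals of bounded length, Lemma 1 implies

$$\int\chi\,dz=o(\epsilon),\qquad\int dz\int J_j\,\partial_tV_j\,dt=o(\epsilon^3). \tag{15}$$

For the first estimate, $w_jw_k$ has a bounded logarithmic derivative, so $\|w_jw_k\|_\infty\le C\int w_jw_k\,dt$. The $z$ integral of this is $O(1/T)+o(\epsilon^3)$. Each other product $X$ in $\chi$ has $\|X\|_{H^1}=O_K(\epsilon)$ and, by Lemma 1, $\int\|X\|_2^2dz=o(\epsilon^3)$. The inequality $\|X\|_\infty^2\le C\|X\|_2\|X\|_{H^1}$ then gives $\int\|X\|_\infty dz=o(\epsilon^{5/4})$.

For the second estimate, insert $D\psi=D\Phi+D\zeta$ to split $\partial_t\rho_k=X_1+X_2$ and $J_j=Y_1+Y_2$ into regular and rough parts. Then

$$J_j\partial_t\rho_k=X_1J_j+X_2Y_1+X_2Y_2.$$

The first term contributes $o(\epsilon^3)$ by Lemma 1, since $\int J_jdt=0$. The second contributes $O_K(\epsilon^2/T)+o(\epsilon^3)$, since $\int Y_1dt=-\int Y_2dt$. The third satisfies $\int|X_2Y_2|dt\le C\chi\|\zeta\|^2$.

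### C. Free and trapped radiation

**Lemma 2.** *Let $X_n$ be defined on the line, or be periodic up to a constant phase with periods $T_n\to\infty$. Suppose that on $[0,Z]$ the $X_n$ are bounded in $L_z^\infty L^2$ and $(i\partial_z+\partial_x^2)X_n$ is bounded in $L_z^1L^2$. Then a subsequence converges in $L^2([0,Z];L^2_{\rm loc})$.*

*Proof.* For real frequencies $\Omega_l$ separated by at least $d$, one has [16]

$$\int_0^Z\Big|\sum_lc_le^{i\Omega_lz}\Big|^2dz\le(Z+2\pi/d)\sum_l|c_l|^2.$$

For Fourier modes with $\xi>\Xi$, and likewise $\xi<-\Xi$, the values $\xi^2$ are separated by at least $4\pi\Xi/T_n$. By Duhamel's formula and Minkowski's inequality, the part of $X_n$ with $|\xi|>\Xi$ has $L^2_z$ norm at most $C(Z/T_n+1/\Xi)^{1/2}$ at each $x$. On the line, Plancherel's identity gives the same bound with $T_n=\infty$.

The remaining part is bounded in $L^\infty\cap W^{1,1}$ on each bounded rectangle, hence precompact in $L^2$ there. Let $\Xi\to\infty$. ∎

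We also use the RAGE theorem in the following form. For a unitary group $U(z)$ with eigenprojections $\Pi_l$, and a compact operator $\mathcal K$,

$$\frac1Z\int_0^ZU(-z)\mathcal KU(z)\,dz\to\sum_l\Pi_l\mathcal K\Pi_l\quad\text{in norm as }Z\to\infty. \tag{16}$$

For Hilbert-Schmidt $\mathcal K$ this is the mean ergodic theorem, and the general case follows by approximation.

Let $E_{km}$ be the sum in (3) for sequence $k$, with $\phi$ replaced by $e_m$. For $k\sim j$, define the trapped amplitudes

$$A_{jkm}=\int D_j\psi_j\,\bar E_{km}\,dt.$$

Integration by parts gives

$$\Big|\int X\bar Y\,dt\Big|\le CB^{-1}\|X\|_j\|Y\|_k\qquad(j\ne k). \tag{17}$$

Thus $D_j\psi_j$ may be replaced by $D_j\zeta_j$ in $A_{jkm}$, with error $O(1/B)$. The $E_{km}$ are also orthonormal up to $o(1)$, so

$$\sum_{k,m}|A_{jkm}|^2\le\|D_j\zeta_j\|_2^2+o(\epsilon^2). \tag{18}$$

A *window* is a $z$ interval with length in $[Z,2Z]$ on which the coefficients are constant. We denote the average over a window by $\langle\cdot\rangle$.

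**Lemma 3.** *Given $K$ and $0<\delta<1$, there is $Z$ such that, for small $\epsilon$ and large $\epsilon T$, every window in $[0,z_*]$ satisfies*

$$\langle\|v_j\|_{\rm loc}^2\rangle\le C\epsilon^2,\qquad\langle\|p_j\|_{\rm loc}^2\rangle\le\delta\epsilon^2, \tag{19}$$

$$2\Big\langle\int W(\rho_k)|D_j\zeta_j|^2dt\Big\rangle=\sum_m\Gamma_m(\eta_k)\langle|A_{jkm}|^2\rangle+O(\delta\epsilon^2), \tag{20}$$

$$2\Big\langle{\rm Re}\,\bar A_{jkm}\int W(\rho_k)D_j\zeta_j\,\bar E_{km}dt\Big\rangle=\Gamma_m(\eta_k)\langle|A_{jkm}|^2\rangle+O(\delta\epsilon^2). \tag{21}$$

*Here $k\sim j$, and $\eta_k$ may be evaluated anywhere in the window.*

*Proof.* Fix $Z$ and take any sequence of solutions and windows with $\epsilon\to0$ and $\epsilon T\to\infty$. Pass to a subsequence along which the window lengths, amplitudes, and coefficients converge.

Applying $\partial_z-i\partial_t^2$ to a sum of the form (3) with profile $e$ replaces the profile by

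$$-ie_{xx}+i\eta^2e-\mu_1e_x+i(\mu_2+\beta'x)e+\eta'\partial_\eta e. \tag{22}$$

Taking $e=\phi$ and subtracting from Eq. (1), we obtain

$$\|(\partial_z-i\partial_t^2)\zeta_j\|_j\le C(\|\zeta\|+\epsilon+\chi).$$

By (14) and (15), Lemma 2 applies to $\zeta_j/\epsilon$ and $D_j\zeta_j/\epsilon$ in the Galilean frame of any soliton, frozen at the start of the window. The frozen and modulated frames differ by $o(1)$ in position, frequency, and phase. We may therefore assume strong local convergence in the modulated frames. The exponential weights control the tails, so all averages in (19)–(21), divided by $\epsilon^2$, converge.

Define

$$F=(g_j/2+b\phi^2-c\phi^4)\phi,\qquad\tilde F=F-f_j(\eta)\partial_\eta\phi.$$

The function $\tilde F$ is even and orthogonal to $\phi$. By (10) and (12)–(15), the limit of $v_j/\epsilon$ lies in $\mathcal H$ and solves

$$p_z=L_-q+\tilde F,\qquad q_z=-L_+p.$$

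Since $\ker L_-$ is spanned by $\phi$, this system has a stationary solution $iq_0\in\mathcal H$ with $L_-q_0=-\tilde F$. Its norm is bounded independently of $K$. The limit is $iq_0$ plus a solution of the homogeneous system with norm $O(K)$.

By Lemma 2, the form $\int_0^1\|v(z)\|_{\rm loc}^2dz$ on homogeneous solutions is represented by a compact operator on $\mathcal H$. There are no eigenvectors, so (16) shows that the averaged local norm of the homogeneous part tends to zero as $Z\to\infty$, uniformly on bounded sets. Since $iq_0$ is purely imaginary, the limit satisfies (19) for large $Z$.

Next, let $\mathcal G=i(2\rho_j+V_j)+\epsilon G_j$. The field $Y=D_j\psi_j$ obeys

$$Y_z=iY_{tt}+\mathcal GY+(\mathcal G_t-i\beta_j')\psi_j. \tag{23}$$

On a bounded neighborhood of a soliton of sequence $k$, the weight $w_k$ is bounded below. There $\psi_l$ and $D_l\Phi_l$ are $O(\chi)$ for all $l\ne k$, and $\mathcal G_t$ is bounded in $L^2$. By (15), the limit of $D_j\zeta_j/\epsilon$ in this frame solves $iY_z=HY$, up to a uniform phase rotation.

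Lemma 2 shows that $\int_0^1e^{izH}W(\phi^2)e^{-izH}dz$ is compact. Applying (16) to it gives (20) for the limit, by (5). Applying (16) to the rank-one operator in (21) gives that relation.

By scaling to $\eta=1$, the rates of convergence in (16) are uniform over the parameter range. Hence a single $Z$ makes all limiting errors smaller than $\delta/2$. A sequence of counterexamples to the lemma with this $Z$ would contradict the convergence just proved. ∎

### D. Proof of Theorem 1

*Radiation energy.* Define

$$R=\|D\psi\|_2^2-\int\rho^2dt+\tfrac23\eta^3,\qquad\mathcal N=\|D\zeta\|_2^2+\eta^2\|\zeta\|_2^2.$$

The quantity $R$ is the difference between the values of $\int(|u_x|^2-|u|^4+\eta^2|u|^2)$ at $u$ and at its critical point $\phi$. Thus $R=\mathcal Q(v)+O(\|\zeta_j\|_j^3)$, with integrals over one period. A partition of unity with derivatives $O(1/T)$ transfers the coercivity of $\mathcal Q$ from the line. Using (10), we obtain

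$$C^{-1}\|\zeta_j\|_j^2\le R_j\le C\|\zeta_j\|_j^2,\qquad R=\mathcal N+O(\|v\|_{\rm loc}^2+\|\zeta\|^3). \tag{24}$$

The unperturbed NLS equation conserves $R$. For Eq. (1), direct differentiation and the soliton equation give

$$R'=2\int V_tJ\,dt+2\epsilon\,{\rm Re}\int\left[\overline{D\zeta}\,D(G\psi)+\overline{\left(\eta^2\zeta-2|\psi|^2\psi+2|\Phi|^2\Phi\right)}\,G\psi\right]dt.$$

Let $G^\times$ denote the sum over $k$ in (2). Then, in $L^2$,

$$G^\times\psi=O(\chi),\qquad D(G^\times\psi)=\sum_{k\sim j}W(\rho_k)D\zeta+O(\chi).$$

In the soliton frame, the rest of $G\psi$ equals $F+g_jv/2$ plus a remainder. The remainder and its derivative are bounded by $C(\phi+|v|^2)(|v|+|v_x|)$. In addition, (10) gives

$$(p,L_+F)=(p,L_+\tilde F)+\eta f_j\|\zeta\|_2^2.$$

Combining these relations, we find

$$\begin{aligned}R'=2\int V_tJ\,dt+\epsilon\Big[&2(p,L_+\tilde F)+g_j\mathcal N+2\eta f_j\|\zeta\|_2^2+2\sum_{k\sim j}\int W(\rho_k)|D\zeta|^2dt\\&+O(\|v\|_{\rm loc}^2+\|\zeta\|^3+\chi\|\zeta\|)\Big].\end{aligned} \tag{25}$$

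The term linear in $p$ is nearly a total derivative. Let $h$ be an even combination of $\phi,\phi^3,\phi^5,\partial_\eta\phi$ with $(h,\phi)=0$. Since also $(h,x\phi)=0$, Eqs. (13) and (14) give

$$(q,h)'=-(p,L_+h)+(V\phi,h)+O(\|v\|_{\rm loc}^2+\epsilon\|\zeta\|+\chi\|\zeta\|+\|\zeta\|^3). \tag{26}$$

By Lemma 1 and $(h,\phi)=0$, the term $(V\phi,h)$ integrates to $o(\epsilon^3)$.

We therefore set $\tilde R=R+2\epsilon(q,\tilde F)$, so that $\tilde R-R=O(K\epsilon^2)$. By (15), (25), and (26), $\tilde R$ varies by $o(\epsilon^2)$ within a window or part of one.

Divide each interval of constant coefficients into windows, with starting points $z_n$ and lengths $Z_n$. Lemma 3 with $\delta=1/2$, together with (15) and (18), gives

$$\langle\tilde R_j'\rangle\le\epsilon\left[\Lambda_j(\epsilon z_n)\langle\mathcal N_j\rangle+CK\epsilon^2\right].$$

By (19) and (24), $\langle\mathcal N_j\rangle=\tilde R_j(z_n)+O(K\epsilon^2)$. Hence

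$$\tilde R_j(z_n+Z_n)\le\left[1+\epsilon Z_n\Lambda_j(\epsilon z_n)\right]\tilde R_j(z_n)+CK\epsilon^3Z_n. \tag{27}$$

At a jump of the coefficients, $\tilde R_j$ changes by $O(K\epsilon^2)$. There are boundedly many jumps per unit of $s$. By (7), for small $\epsilon$, a product of the factors in (27) over $[s_1,s_2]$ is at most $Ce^{-\gamma(s_2-s_1)/2}$. Iterating and using (24), we obtain

$$\|\zeta\|^2\le CK\epsilon^2\quad\text{on }[0,z_*],$$

with $C$ independent of $K$. We fix $K>4C$, large enough that (11) holds strictly at $z=0$. Then $\|\zeta\|\le K\epsilon/2$. From now on, constants may depend on this $K$.

*Amplitudes.* Equation (12) reads

$$\eta'=\epsilon\left[f_j(\eta)+(p,\,g_j\phi+4b\phi^3-6c\phi^5)+\int G^\times\rho\,dt+O(\epsilon^2)\right].$$

We have $L_+\partial_\eta\phi=-2\eta\phi$, $L_+\phi=-4\phi^3$, and $L_+\phi^3=6\phi^5-8\eta^2\phi^3$. Since $(p,\phi)=O(\epsilon^2)$, the term linear in $p$ equals $(p,L_+h)+O(\epsilon^2)$ for some $h$ as in (26).

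Lemma 1 replaces $\int G^\times\rho\,dt$ by products of means. Using $\int\rho_kdt=2\eta_k$ and $\int\rho_k^2dt=4\eta_k^3/3+O(\epsilon)$, these products are the interaction terms of Eq. (4), up to $O(\epsilon/T)$.

Consequently, $\eta+\epsilon(q,h)=\eta+O(\epsilon^2)$ satisfies the integrated form of Eq. (4) with error $O(\epsilon^3)$ per unit of $z$. Including the jumps, this is $O(\epsilon^2)$ per unit of $s$.

In the variables $\ln\eta_j$, the Jacobian of Eq. (4) in the region (11) is ${\rm diag}(\lambda_j)+o(1)$. By (7) and Gronwall's inequality, its propagator decays exponentially. Variation of constants gives $|\eta_j^{LV}-\bar\eta_j|\le C\epsilon$ and $|\eta_j-\eta_j^{LV}|\le C\epsilon^2$.

*Frequencies.* In (12), Lemma 1 and $\int V_tdt=0$ show that $\int V_t\rho\,dt$ contributes $o(\epsilon^3)$ per unit distance. The other term is $O(\epsilon^2)$, since $\|J\|_1=O(\epsilon)$. Thus

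$$|\beta_j(z)-\beta_j(0)|\le C\epsilon^2(1+z). \tag{28}$$

This is less than $B/8$ for $z\le c_0B/\epsilon^2$, if $c_0$ is small.

All three inequalities in (11) have been strictly improved. By continuity they hold up to $z=c_0B/\epsilon^2$. ∎

### E. Proof of Theorem 2

Choose $k\sim j$. Start with ideal sequences of unit amplitude, and add $\epsilon E_{km}/[2(\beta_k-\beta_j)]$ to $\psi_j$. These data satisfy the required initial bounds, and $A=A_{jkm}$ has $|A(0)|=\epsilon/2+o(\epsilon)$.

Suppose that $r_l+|\eta_l-1|\le K\epsilon$ for all $l$ and all $z\le S/\epsilon$. After enlarging $K$ by a fixed factor, (11) holds, with the frequency condition supplied by (28). Lemmas 1–3 apply, since they do not use (7). Because $f_k(1)=O(1/T)$, we also have $\eta_k'=O_K(\epsilon^2+\epsilon\chi)$.

Differentiate $A$ using (23), and (22) with $e=e_m$. The resulting terms are treated as follows.

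- The terms containing $D_j\Phi_j$, the term $\beta_j'\psi_j$, and the regular part of $\mathcal G_t\psi_j$ contribute $O(1/B)$, by (17).
- The rough part of $\mathcal G_t$ has $L^2$ norm $O(\|\zeta\|)$, and $\|\psi_jE_{km}\|_2\le C\chi$. It contributes $O(\chi\|\zeta\|)$. So do the terms of $\mathcal GD_j\zeta_j$ that contain some $\rho_l$ with $l\ne k$.
- The potential $4\sigma\phi^2$ combines with the second derivative of $e_m$ to give a real frequency. The term $\mu_2$ also changes only this frequency.
- The rest of the potential satisfies $\|(\rho_k-|\Phi_k|^2)E_{km}\|_2\le C(\|p_k\|_{\rm loc}+\|\zeta\|^2)$.
- The terms containing $\mu_1,\beta_k',\eta_k'$ contribute $O_K(\epsilon^3+\epsilon\chi)$.

Hence, for a real function $\Omega(z)$,

$$A'=\left(i\Omega+\frac{\epsilon g_j}{2}\right)A+\epsilon\int W(\rho_k)D_j\zeta_j\,\bar E_{km}dt+O_K\left(\epsilon\|p_k\|_{\rm loc}+\epsilon\chi+\epsilon^3\right).$$

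It follows that $|A|^2$ varies by $o(\epsilon^2)$ within a window. Put $\gamma_*=g_j+\Gamma_m(1)>0$. Equations (15), (19), and (21) yield

$$\langle(|A|^2)'\rangle=\epsilon\left[\gamma_*\langle|A|^2\rangle+O_K(\delta^{1/2}\epsilon^2)\right].$$

Choose $\delta$ small in terms of $K$ and $\gamma_*$. As long as $|A|\ge\epsilon/3$, each window multiplies $|A|^2$ by at least $e^{\gamma_*\epsilon Z_n/2}$. By induction,

$$|A(z_n)|^2\ge\tfrac19\epsilon^2e^{\gamma_*\epsilon z_n/2}.$$

For large $S$ this contradicts (11) and (18). ∎

## IV. CONCLUSIONS

We proved that unfiltered hybrid waveguides stabilize and switch any number of colliding soliton sequences in the full coupled-NLS model. Radiation stays $O(\epsilon)$, and the LV model is accurate to $O(\epsilon^2)$, over distances of order $B/\epsilon^2$. The radiation exponent $\Lambda_j$ replaces the requirement of net linear loss, and for a GL span at full coupling it gives the sharp interval (9).

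The results have definite limits. They are asymptotic and their constants are not explicit, so they do not decide stability at the values $T=20$, $B=40$ simulated in Ref. [4]. Perturbations share the period $T$ of the sequences. Off states have an arbitrarily small but positive amplitude and a bounded length, so permanent extinction of a sequence is not covered.

Finally, the unstable wave of Theorem 2 is a component of $\psi_j$ near the frequency $\beta_k$. The norm $\|\cdot\|_j$ weights such a wave by $|\beta_k-\beta_j|$, so the theorem establishes an arbitrarily large amplification of a weak wave and does not describe its saturation. This wave is an independent degree of freedom when the sequences occupy different waveguides or modes, as in the arrays of Ref. [6]. In such systems the linear loss should exceed the trapped gain $\Gamma_m$ of Eq. (5).
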